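\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Proposition}{Proposition}[section]

\newcommand{\Om}{\Omega}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathbf A}
\newcommand{\n}{\mathbf n}
\newcommand{\Hs}{\mathbf H_\sigma}
\newcommand{\Vs}{\mathbf V_\sigma}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\vskip1.8mm\noindent{\it\bfseries #1}\quad}

\begin{document}
\title[Uniqueness and regularity for the nonhomogeneous NSAC system]{Uniqueness and regularity for the nonhomogeneous incompressible Navier-Stokes/Allen-Cahn system with variable viscosity}
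\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Keywords}: Nonhomogeneous Navier-Stokes equations; Allen-Cahn equations; variable viscosity; bounded density; uniqueness of weak solutions}
\thanks{{\it AMS Subject Classification}: 35Q35, 35A02, 76D03, 76T06}

\begin{abstract}
We study the nonhomogeneous incompressible Navier-Stokes/Allen-Cahn system in a bounded domain of $\mathbb R^d$ $(d=2,3)$. The viscosity and the mobility depend on the phase variable, the potential is of Landau or Flory-Huggins type, and the initial density is only assumed to lie between two positive constants. In two dimensions we prove global well-posedness in the energy class: every finite-energy datum generates exactly one weak solution, and this solution satisfies the energy identity and is strong for positive times. In particular, large strong solutions are global for nonconstant viscosity, which answers a question left open by Li and Ye. In three dimensions we prove weak-strong uniqueness with no additional assumption on the strong solution. We also obtain global existence and exponential decay, again for nonconstant viscosity, when the initial energy is close to its minimum.
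\end{abstract}

\maketitle

\section{Introduction}
A diffuse interface model replaces the surface separating two fluids by a thin layer, across which a phase variable changes continuously. If one phase can turn into the other, this variable is usually governed by an Allen-Cahn equation. For incompressible fluids of different densities, one arrives at the nonhomogeneous Navier-Stokes/Allen-Cahn (NSAC) system
\begin{equation}\label{sys}
\begin{cases}
\partial_t\rho+u\cdot\nabla\rho=0,\\
\rho\partial_tu+\rho(u\cdot\nabla)u-\dv(\eta(\chi)\D u)+\nabla\Pi=-\dv(\nabla\chi\otimes\nabla\chi),\\
\dv u=0,\\
\rho\partial_t\chi+\rho u\cdot\nabla\chi=-m(\chi)\mu,\\
\rho\mu=-\Delta\chi+\rho F'(\chi).
\end{cases}
\end{equation}
It is posed in $Q_T=\Om\times(0,T)$, with $\Om\subset\mathbb R^d$ $(d=2,3)$ a smooth bounded domain, under the conditions
\begin{equation}\label{bc}
u=0,\quad\partial_\n\chi=0\quad\text{on }\partial\Om\times(0,T),\qquad(\rho,u,\chi)|_{t=0}=(\rho_0,u_0,\chi_0).
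\end{equation}
The unknowns are the density $\rho$, velocity $u$, pressure $\Pi$, phase variable $\chi$ and chemical potential $\mu$, and $\D u$ is the symmetric part of $\nabla u$. The viscosity $\eta\ge\eta_*>0$ and the mobility $m\ge m_*>0$ are arbitrary smooth functions. Throughout, $F$ is either the Landau potential $\frac14(s^2-1)^2$ or the Flory-Huggins potential
\[
\frac\theta2\big[(1+s)\ln(1+s)+(1-s)\ln(1-s)\big]-\frac{\theta_0}2s^2,\qquad0<\theta<\theta_0 .
\]
Smooth solutions obey the energy identity
\begin{equation}\label{en}
E(t)+\int_0^t\!\!\int_\Om\big(\eta(\chi)|\D u|^2+m(\chi)\mu^2\big)=E(0),\qquad
E=\int_\Om\Big(\frac12\rho|u|^2+\frac12|\nabla\chi|^2+\rho F(\chi)\Big).
\end{equation}

The model goes back to Blesgen \cite{B}. Li and Huang \cite{LH} constructed local strong solutions in the incompressible case for $\rho_0\in W^{2,6}(\Om)$. The work closest to ours is that of Li and Ye \cite{LY}, where $\rho_0$ is only bounded above and away from zero. They obtained global weak solutions for both potentials. For the Landau potential they also obtained local strong solutions in 3D and, when $\eta\equiv1$, global strong solutions in 2D and for small data in 3D. They pointed out that global strong solvability is open for nonconstant viscosity, even in 2D. Their weak-strong uniqueness theorem requires, among other things, that the strong solution satisfy $\nabla\bar\rho\in L^2(0,T;L^3)$ and $\nabla\bar u,\Delta\bar\chi,\bar\mu\in L^2(0,T;L^\infty)$. It therefore does not give uniqueness of the solutions they construct, and it excludes densities with jumps.

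More is known for neighbouring models. For mass-conserving NSAC systems, Giorgini, Grasselli and Wu \cite{GGW} obtained global strong solutions in 2D with variable viscosity, and Grasselli, Hurm and Poiatti \cite{GHP} proved uniqueness of 2D weak solutions for constant density. In these systems the density is not an independent unknown. For the Cahn-Hilliard counterpart of \eqref{sys}, strong solutions were constructed by Giorgini and Temam \cite{GT} and shown to be unique by Jiang, Wu and Xu \cite{JWX}.

For the nonhomogeneous Navier-Stokes equations with constant viscosity and no vacuum, uniqueness of finite-energy weak solutions in the plane was a problem of Lions \cite{L}. It was solved by Hao, Shao, Wei and Zhang \cite{HSWZ}; see also \v Skondri\'c \cite{S} and, for bounded domains, Wang \cite{W}. These proofs, like that of Crin-Barat, \v Skondri\'c and Violini \cite{CSV}, measure the difference of two densities in a negative Sobolev norm.

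That approach meets an obstruction in \eqref{sys}, because the density multiplies the time derivative in the Allen-Cahn equation. The natural $H^1$ estimate for the difference of two phase fields pairs the difference of the densities with a function that lies only in $L^2$. A negative norm is of no use there. We overcome this obstruction and prove the following results, for both potentials and for all $\eta$ and $m$ as above.
\begin{enumerate}[(i)]
\item {\bf(Global well-posedness in 2D)} Let $0<\rho_*\le\rho_0\le\rho^*$, $u_0\in\Hs$, $\chi_0\in H^1(\Om)$ and $|\chi_0|\le1$. Then \eqref{sys}--\eqref{bc} has exactly one weak solution, even if no energy inequality is imposed. It satisfies \eqref{en}, depends continuously on the data, and is strong for $t>0$ (Theorems \ref{T3}, \ref{T4} and \ref{T6}).
\item {\bf(Strong solutions)} If also $u_0\in\Vs$, $\chi_0\in H^2(\Om)$, $\partial_\n\chi_0=0$ and $F'(\chi_0)\in L^2(\Om)$, there is a unique strong solution. It is global in 2D and local in 3D (Theorems \ref{T4} and \ref{T6}).
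\item {\bf(Global solutions in 3D)} The 3D strong solution is global, and converges exponentially to a constant equilibrium, if the initial energy is close enough to its minimum (Theorem \ref{T5}).
\item {\bf(Unconditional weak-strong uniqueness in 3D)} A weak solution coincides with any strong solution that has the same data (Theorem \ref{T6}).
\end{enumerate}

The main new idea is to avoid the $H^1$ estimate for the phase difference $\xi$. We estimate $\xi$ in $L^2$ and, by De Giorgi's method, in $L^\infty$. Both estimates accept a negative norm of the density difference. The quadratic part of the capillary stress is then controlled by $\|\nabla\xi\|_{L^4}^2\le C\|\xi\|_{L^\infty}\|\xi\|_{H^2}$, and the last factor is square integrable in time for every weak solution.

Several other ingredients are borrowed. Time-weighted estimates of this kind go back to Hoff \cite{H}; see also \cite{PZZ}. The use of $t^{1/2}\nabla u\in L^2(0,T;L^\infty)$ to compare densities comes from \cite{HSWZ}. The pressure inequality that handles the variable viscosity is due to Gal, Giorgini, Grasselli and Poiatti \cite{GGGP}, and the approximation scheme is that of \cite{GT,LY}.

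\begin{Remark}
We do not treat vacuum, and we make no claim about large 3D solutions beyond their local existence time.
\end{Remark}

Section 2 contains notation and tools, and Section 3 the properties shared by all weak solutions. Strong solutions are constructed in Section 4 and continued globally in 3D in Section 5. Uniqueness is proved in Section 6. Two appendices deal with the approximate solutions and with the De Giorgi estimate.

\section{Preliminaries}
We write $\|\cdot\|_p$ for the norm of $L^p(\Om)$, $\|\cdot\|=\|\cdot\|_2$, and $(\cdot,\cdot)$ for the $L^2$ product. The spaces $\Hs$ and $\Vs$ are the closures in $L^2$ and $H^1_0$ of the solenoidal test fields. We denote by $\mathbb P$ the Leray projection and by $\A$ the Stokes operator. On $\Vs$ we have $\|\nabla u\|^2=2\|\D u\|^2$. We freely use the $W^{2,p}$ estimates for the Stokes and Neumann problems. Unless stated otherwise, constants $c,C>0$ depend only on $\Om,\rho_*,\rho^*,\eta,m,F$ and, when $d=2$, on an upper bound for $E(0)$. We set
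\[
D_t=\partial_t+u\cdot\nabla,\qquad\alpha=3-d,\qquad q=\frac{2d}{d-1},\quad\text{so that}\quad\frac1q+\frac1{2d}=\frac12 .
\]

We need the Gagliardo-Nirenberg inequalities
\begin{gather}
\|f\|_p\le C\|f\|^{1-\vartheta}\|f\|_{H^1}^\vartheta,\qquad\vartheta=d\Big(\frac12-\frac1p\Big),\quad2\le p\le6,\label{GN1}\\
\|\nabla f\|_4^2\le C\|f\|_\infty\|f\|_{H^2},\qquad\|f\|_\infty\le C\|f\|_p^{1-d/p}\|f\|_{W^{1,p}}^{d/p}\quad(p>d).\label{GN2}
\end{gather}
Note that $\vartheta=\frac12$ for $p=q$. For $0<t\le1$ we introduce norms adapted to the length $\sqrt t$:
\[
\|f\|_{(t)}=\|\nabla f\|+t^{-\frac12}\|f\|,\qquad[f]_p=t^{-\frac d{2p}}\|f\|_p,\qquad[f]_{r,p}=t^{-\frac1r-\frac d{2p}}\|f\|_{L^r(t/2,t;L^p)}.
\]
The bracket norms satisfy H\"older's inequality. By \eqref{GN1} and \eqref{GN2},
\begin{equation}\label{sc}
[f]_p\le Ct^{\frac12-\frac d4}\|f\|_{(t)}\quad(2\le p\le6),\qquad\|f\|_\infty\le C\big([f]_6+t^{\frac12}[\nabla f]_6\big).
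\end{equation}

\begin{Lemma}[\cite{DL}, {\cite[Chapter 2]{L}}]\label{Ltr}
Let $u\in L^2(0,T;\Vs)$, and let $\rho\in C([0,T];L^1)$ satisfy $\rho_*\le\rho\le\rho^*$ and $\partial_t\rho+\dv(\rho u)=0$ in distributions. Then, for $j=1,2$ and $0\le s<t\le T$,
\begin{equation}\label{tr}
\int_\Om\rho^j\psi\,\Big|_s^t=\int_s^t\!\!\int_\Om\rho^jD_t\psi\qquad\text{for all }\psi\in W^{1,1}(s,t;L^1)\cap L^2(s,t;W^{1,6/5}).
\end{equation}
If $(\rho_n,u_n)$ are such pairs, $u_n\rightharpoonup u$ in $L^2(0,T;\Vs)$ and $\rho_n(0)\to\rho_0$ in $L^1$, then $\rho_n$ converges in $C([0,T];L^p)$, for all $p<\infty$, to the solution with velocity $u$ and datum $\rho_0$.
\end{Lemma}
For smooth $\psi$, \eqref{tr} is the renormalization property. The stated class follows by density, since $u\in L^2(0,T;L^6)$.

\begin{Lemma}[{\cite[Lemma 3.1, Remark 3.2]{GGGP}}]\label{Lpr}
Let $u\in H^2\cap\Vs$, and write $\A u=-\Delta u+\nabla\pi$ with $\int_\Om\pi=0$. Then $\|\pi\|_q^2\le C\|\nabla u\|\|u\|_{H^2}$.
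\end{Lemma}
\begin{proof}
For $g\in C^\infty(\overline\Om)$ of mean zero, solve $\Delta\phi=g$, $\partial_\n\phi=0$. Since $\A u\perp\nabla\phi$,
\[
(\pi,g)=-(\Delta u,\nabla\phi)=(\nabla u,\nabla^2\phi)-\int_{\partial\Om}\partial_\n u\cdot\nabla\phi .
\]
Both $\|\nabla u\|_q^2$ and $\|\nabla u\|_{L^2(\partial\Om)}^2$ are at most $C\|\nabla u\|\|u\|_{H^2}$. The trace operator maps $W^{1,q'}(\Om)$ to $L^2(\partial\Om)$, and $\|\nabla\phi\|_{W^{1,q'}}\le C\|g\|_{q'}$. The claim follows by duality.
\end{proof}

The next lemma is proved in Appendix \ref{AB}. Its constant does not depend on $u$.

\begin{Lemma}\label{LDG}
Let $(\rho,u)$ be as in Lemma \ref{Ltr}, let $0<t\le\min\{1,T\}$ and put $I=(t/2,t)$. Let $z\in L^2(I;H^1)\cap H^1(I;L^{3/2})$ be bounded, with $D_tz\in L^2(\Om\times I)$. Suppose that, a.e.\ in $I$,
\begin{equation}\label{lin}
(\rho^2D_tz,\psi)+(\kappa\nabla z,\nabla\psi)+(az,\psi)=(f,\nabla\psi)+(g,\psi)\qquad\text{for all }\psi\in H^1,
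\end{equation}
where $\kappa\ge m_*$ and $a\ge-a_0$ are bounded measurable functions. Then
\[
\|z(t)\|_\infty\le C(\Om,\rho_*,\rho^*,m_*,a_0)\big([z]_{\infty,2}+t^{\frac12}[f]_{\infty,6}+t[g]_{4,12/5}\big).
\]
\end{Lemma}

\section{Properties of weak solutions}
We call the data \emph{admissible} if $0<\rho_*\le\rho_0\le\rho^*$, $u_0\in\Hs$, $\chi_0\in H^1$ and $|\chi_0|\le1$.

\begin{Definition}\label{Dw}
A triple $(\rho,u,\chi)$ is a weak solution on $[0,T]$ with admissible data $(\rho_0,u_0,\chi_0)$ if the following conditions hold.
\begin{enumerate}[(i)]
\item It takes these values at $t=0$, and
\begin{gather*}
\rho\in C([0,T];L^1),\qquad u\in C([0,T];(\Hs)_w)\cap L^2(0,T;\Vs),\\
\chi\in C([0,T];(H^1)_w)\cap L^2(0,T;H^2)\cap H^1(0,T;L^{3/2}).
\end{gather*}
Moreover $\rho_*\le\rho\le\rho^*$ and $|\chi|\le1$, with $|\chi|<1$ a.e.\ in the Flory-Huggins case.
\item Equation $\eqref{sys}_1$ holds in distributions, $\eqref{sys}_{4,5}$ hold a.e.\ with $\mu\in L^2(Q_T)$, and $\partial_\n\chi=0$. For all $t$ and all $\varphi\in\Vs$,
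\begin{equation}\label{mom}
(\rho u(t)-\rho_0u_0,\varphi)=\int_0^t(\mathbb S,\nabla\varphi),\qquad\mathbb S=\rho u\otimes u-\eta(\chi)\D u+\nabla\chi\otimes\nabla\chi .
\end{equation}
\item If $d=3$, then \eqref{en} holds with ``$\le$'' for every $t$.
\end{enumerate}
\end{Definition}

This class contains the solutions of \cite[Theorem 3.1]{LY}. By \eqref{GN2}, $\nabla\chi\in L^4(Q_T)$. Hence $\mathbb S\in L^{4/3}(0,T;L^2)$, and $\mathbb S\in L^2(Q_T)$ if $d=2$. With
\[
h(s)=\int_0^s\frac{\mathrm dr}{m(r)},\qquad W=-\frac\mu\rho,\qquad w=m(\chi)W,
\]
the last two equations of \eqref{sys} become
\begin{equation}\label{AC}
D_t\chi=w,\qquad D_th(\chi)=W,\qquad\rho^2W=\Delta\chi-\rho F'(\chi).
\end{equation}

\begin{Theorem}\label{T3}
Let $(\rho,u,\chi)$ be a weak solution, and put $\K=\frac12\int_\Om\rho|u|^2$.
\begin{enumerate}[(i)]
\item In the Flory-Huggins case, $1-|\chi|\ge c\min\{t,1\}$. Hence, for both potentials,
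\begin{equation}\label{sep}
|F'(\chi)|\le C\ln(e/\tau),\qquad|F''(\chi)|\le C/\tau,\qquad\tau=\min\{t,1\}.
\end{equation}
\item We have $\chi\in C([0,T];H^1)$, $u(t)\to u_0$ in $L^2$ as $t\to0$, and, for every $t$,
\begin{equation}\label{kin}
\K(t)\le\K(0)+\int_0^t\!\!\int_\Om\big(\nabla\chi\otimes\nabla\chi:\nabla u-\eta(\chi)|\D u|^2\big).
\end{equation}
\item If $d=2$, then $u\in C([0,T];\Hs)$, and \eqref{kin} and \eqref{en} hold with equality.
\end{enumerate}
\end{Theorem}

\begin{proof}
The proof has three steps.

\step{Step 1. Separation.}
Choose $s_*<1$ such that $F'\ge1$ on $[s_*,1)$, and let $c_1=\min\{1/\rho^*,h(1)-h(s_*)\}$. Put $z=(h(\chi)-h(1)+c_1\min\{t,1\})_+$. By \eqref{tr} and \eqref{AC},
\[
\frac12\|\rho z(t)\|^2\le\int_0^t\!\!\int_\Om z\big(\Delta\chi-\rho F'(\chi)+c_1\rho^2\big)\le0,
\]
because $(z,\Delta\chi)\le0$ and $F'(\chi)\ge1$ where $z>0$. Thus $1-\chi\ge m_*c_1\min\{t,1\}$. The bound on $1+\chi$ is symmetric.

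\step{Step 2. Balance of the free energy.}
In distributions, $D_t\nabla\chi=\nabla w-(\nabla u)^T\nabla\chi$. Mollify this equation in $x$, and test it with $\phi$ times the mollification of $\nabla\chi$, where $\phi\in C_c^\infty(\Om)$. Since $\nabla u\in L^2(Q_T)$ and $\nabla\chi\in L^4(Q_T)$, the commutator tends to zero in $L^{4/3}(\operatorname{supp}\phi\times(0,T))$ by \cite[Lemma II.1]{DL}. So, for every $t$,
\[
\frac12\int_\Om\phi|\nabla\chi|^2\Big|_0^t=\int_0^t\!\!\int_\Om\Big(\frac12|\nabla\chi|^2u\cdot\nabla\phi-w\dv(\phi\nabla\chi)-\phi\,\nabla\chi\otimes\nabla\chi:\nabla u\Big).
\]
Let $\delta(x)$ be the distance to $\partial\Om$. Take $\phi=\phi_0(\delta/\eps)$, with $\phi_0=0$ near $0$ and $\phi_0=1$ on $[1,\infty)$. Both $u$ and $\nabla\chi\cdot\nabla\delta$ vanish on $\partial\Om$. By Hardy's inequality, their quotients by $\delta$ are square integrable near $\partial\Om\times(0,T)$. Hence the terms containing $\nabla\phi$ vanish as $\eps\to0$.

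Next apply \eqref{tr} to $\psi=F(\chi)$ on $[s,t]$, which \eqref{sep} allows, and let $s\to0$. Adding the two identities gives
\begin{equation}\label{free}
\int_\Om\Big(\frac12|\nabla\chi|^2+\rho F(\chi)\Big)\Big|_0^t=-\int_0^t\!\!\int_\Om\big(m(\chi)\mu^2+\nabla\chi\otimes\nabla\chi:\nabla u\big).
\end{equation}
In particular $\|\nabla\chi\|$ is continuous, so $\chi\in C([0,T];H^1)$. If $d=3$, subtracting \eqref{free} from the energy inequality gives \eqref{kin}. In either dimension, \eqref{kin} and the weak continuity of $\sqrt\rho u$ imply $u(t)\to u_0$ in $L^2$.

\step{Step 3. The kinetic energy in 2D.}
For $\ell>0$ and a.e.\ $t$, write $u^\ell=u(t+\ell)$ and $u^0=u(t)$, and likewise for $\rho$. By \eqref{mom} and \eqref{tr},
\begin{align*}
2\K(t+\ell)-2\K(t)&=(\rho^\ell u^\ell-\rho^0u^0,u^\ell+u^0)-(\rho^\ell-\rho^0,u^\ell\cdot u^0)\\
&=\int_t^{t+\ell}\Big[\big(\mathbb S(\tau),\nabla(u^\ell+u^0)\big)-\big(\rho u(\tau),\nabla(u^\ell\cdot u^0)\big)\Big]\ud\tau .
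\end{align*}
Divide by $2\ell$. Since $\mathbb S,\nabla u\in L^2(Q_T)$ and $u\in L^4(Q_T)$, the right side converges in $L^1_{\rm loc}(0,T)$ to
\[
(\mathbb S,\nabla u)-\tfrac12(\rho u,\nabla|u|^2)=\int_\Om\big(\nabla\chi\otimes\nabla\chi:\nabla u-\eta(\chi)|\D u|^2\big).
\]
So $\K$ agrees a.e.\ with a primitive $\tilde\K$ of this integrable function.

Now fix $t_0\in[0,T]$. For a.e.\ $t$, \eqref{mom} gives $2\K(t)=(\rho u(t_0),u(t))+\int_{t_0}^t(\mathbb S(\tau),\nabla u(t))\ud\tau$. Average over an interval $I$ with endpoint $t_0$. The last term contributes at most $\|\mathbb S\|_{L^2(\Om\times I)}\|\nabla u\|_{L^2(\Om\times I)}$. Shrinking $I$ and using weak continuity, we get $\tilde\K(t_0)=\K(t_0)$. Thus \eqref{kin} is an equality, and (iii) follows from this and \eqref{free}.
\end{proof}

We conclude this section with two estimates at a fixed time. Set
\[
H=1+\int_\Om\eta(\chi)|\D u|^2+\|\mu\|^2,\qquad N=H^{\frac1{4-d}},\qquad b=|u|+|\nabla\chi|,\qquad V=1+b^2+|\nabla u|+|W| .
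\]

\begin{Lemma}\label{Lfix}
For a.e.\ $t>0$, and all $2\le p\le6$, $\eps>0$ and $f\in H^1$,
\begin{gather}
\|\chi\|_{W^{2,p}}+\|F'(\chi)\|_p\le C(1+\|W\|_p),\qquad\int_\Om|F''(\chi)||\nabla\chi|^2\le CH,\label{ell}\\
\|b\|_{2d}^2\le CN,\qquad\int_\Om Vf^2\le\eps\|\nabla f\|^2+C_\eps N^2\|f\|^2.\label{form}
\end{gather}
\end{Lemma}
\begin{proof}
Write $F=F_c-\frac{\theta_0}2s^2$ with $F_c$ convex, taking $\theta_0=1$ for the Landau potential. Test
\[
-\Delta\chi+\rho F_c'(\chi)=\theta_0\rho\chi-\rho^2W
\]
with $|F_c'(\chi)|^{p-2}F_c'(\chi)$. This bounds $\|F_c'(\chi)\|_p$ and, for $p=2$, also $\int F_c''(\chi)|\nabla\chi|^2$. The Neumann estimate completes the proof of \eqref{ell}.

If $d=2$, then $\|b\|_4^2\le C\|u\|\|\nabla u\|+C\|\chi\|_{H^2}\le CH^{1/2}$. If $d=3$, then $\|b\|_6^2\le CH$. Finally, by H\"older's inequality and \eqref{GN1},
\[
\int_\Om Vf^2\le\|b\|_{2d}^2\|f\|_q^2+CH^{\frac12}\|f\|_4^2\le CN\|f\|\|f\|_{H^1}+CH^{\frac12}\|f\|^{2-\frac d2}\|f\|_{H^1}^{\frac d2}.
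\]
Young's inequality now gives \eqref{form}.
\end{proof}

\section{Existence of strong solutions}
We call admissible data \emph{strong} if $u_0\in\Vs$, $\chi_0\in H^2$, $\partial_\n\chi_0=0$ and $F'(\chi_0)\in L^2$. The last condition is automatic for the Landau potential. For strong data we put
\[
H_0=1+\|\nabla u_0\|^2+\|\Delta\chi_0\|^2+\|F'(\chi_0)\|^2 .
\]

\begin{Definition}
A weak solution on $[0,T]$ is \emph{strong} if
\[
u\in L^2(0,T;H^2)\cap H^1(0,T;\Hs),\quad\chi\in L^\infty(0,T;H^2)\cap H^1(0,T;H^1),\quad\mu\in L^\infty(0,T;L^2).
\]
A weak solution on $[0,T]$, $T\le1$, is \emph{regular} if, for some $K$ and a.e.\ $t$,
\begin{gather}
t^\alpha H+t^{\alpha+1}\big(\|u\|_{H^2}^2+\|\partial_tu\|^2+\|D_tu\|^2+\|\nabla W\|^2\big)\le K,\label{R1}\\
\int_0^T\Big[t^\alpha\big(\|D_tu\|^2+\|\nabla W\|^2\big)+t^{\alpha+1}\big(\|\nabla\partial_tu\|^2+\|\nabla D_tu\|^2+\|W\|_{H^2}^2\big)\Big]\ud t\le K,\label{R2}\\
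\|\nabla\chi\|_\infty\le Kt^{\frac d4-1},\qquad\|W\|_\infty\le Kt^{\frac d4-\frac32},\label{R3}\\
\int_0^Tt\|\nabla u\|_\infty^2\ud t\le K.\label{R4}
\end{gather}
\end{Definition}

This is the notion of strong solution used in \cite{LY}. A strong solution belongs to $C([0,T];\Vs)$ in the velocity, and satisfies $\eqref{sys}_2$ a.e.\ with a pressure in $L^2(0,T;H^1)$. Testing that equation with $u$ and using \eqref{free} shows that it satisfies \eqref{en}.

\begin{Theorem}\label{T4}
\begin{enumerate}[(i)]
\item Let $d=2$. For all admissible data there is a weak solution on $[0,\infty)$. It is regular on $[0,1]$ and strong on $[s,T]$ whenever $0<s<T$, and
\begin{equation}\label{unif}
\operatorname*{ess\,sup}_{t\ge s}\big(\|u\|_{H^2}+\|\partial_tu\|+\|\chi\|_{W^{2,6}}+\|\mu\|_\infty\big)\le C(s).
\end{equation}
If the data are strong, the solution is strong on $[0,T]$ for every $T>0$.
\item Let $d=3$. For all strong data there is a strong and regular solution on $[0,T_0]$, where $T_0=cH_0^{-2}\le1$.
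\end{enumerate}
\end{Theorem}

\begin{proof}
We proceed in five steps, and put $T_0=1$ when $d=2$.

\step{Step 1. Approximate solutions.}
Let $\mathbf V_n$ be the span of the first $n$ eigenfunctions of $\A$. Appendix \ref{AA} provides $(\rho_n,u_n,\chi_n)$ on $[0,\infty)$, smooth on $\overline\Om\times(0,\infty)$ and with $u_n(t)\in\mathbf V_n$. They satisfy $\eqref{sys}_{1,3,4,5}$, the boundary conditions, the identity \eqref{en}, and
\begin{equation}\label{gal}
(\rho D_tu,\varphi)+(\eta(\chi)\D u,\nabla\varphi)=(\nabla\chi\otimes\nabla\chi,\nabla\varphi)=-(\Delta\chi\nabla\chi,\varphi),\qquad\varphi\in\mathbf V_n .
\end{equation}
Here and in Steps 2 and 3 we omit the index $n$. The function $H$ is continuous on $[0,\infty)$, and $H(0)\le CH_0$ for strong data. The proofs of \eqref{sep} and Lemma \ref{Lfix} apply without change.

Introduce
\[
Z=2\D u\nabla\chi,\qquad Y=\nabla w-Z=m(\chi)\nabla W+m'(\chi)W\nabla\chi-Z .
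\]
Since $\dv u=0$, we have $\dv Z=\Delta u\cdot\nabla\chi+2\nabla u:\nabla^2\chi$, and so $D_t\Delta\chi=\dv Y$. On $\partial\Om$ we have $u=0$ and $\partial_\n\partial_t\chi=0$, and $\nabla\chi$ is tangential. Hence $\partial_\n w=\partial_\n u\cdot\nabla\chi=Z\cdot\n$ there. Applying $D_t$ to the last equation in \eqref{AC}, and using $D_t\rho=0$, we obtain
\begin{equation}\label{Weq}
\rho^2D_tW-\dv Y+\rho F''(\chi)w=0\quad\text{in }\Om,\qquad Y\cdot\n=0\quad\text{on }\partial\Om .
\end{equation}
No derivative of the density appears in this equation.

\step{Step 2. First-order estimates.}
Set
\begin{gather*}
J=\int_\Om\Big(V(|\nabla u|^2+W^2)+b^2|\nabla^2\chi|^2\Big),\qquad\HH=\int_\Om\rho|\partial_tu|^2+\|Y\|^2,\\
M=\|u\|_{H^2}^2+\|\partial_tu\|^2+\|\nabla W\|^2+\int_\Om|F''(\chi)|W^2+N^2H .
\end{gather*}
By Lemma \ref{Lfix} and \eqref{GN1}, $\|b\nabla^2\chi\|^2\le\|b\|_{2d}^2\|\nabla^2\chi\|_q^2\le CN(1+\|W\|\|W\|_{H^1})$. Together with \eqref{form}, this gives
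\begin{equation}\label{J}
J\le\eps\big(\|u\|_{H^2}^2+\|\nabla W\|^2\big)+C_\eps N^2H .
\end{equation}
Take $\varphi=\partial_tu$ in \eqref{gal}. Since $|\partial_t\chi|\le CV$,
\begin{align}
\frac12\ddt\int_\Om\eta|\D u|^2+\int_\Om\rho|\partial_tu|^2
&=\frac12\int_\Om\eta'\partial_t\chi|\D u|^2-(\rho u\cdot\nabla u+\Delta\chi\nabla\chi,\partial_tu)\notag\\
&\le\frac{\rho_*}2\|\partial_tu\|^2+CJ.\label{a1}
\end{align}
Test \eqref{Weq} with $W$. Since $\rho W=-\mu$ and $F''\ge|F''|-2\theta_0$,
\begin{equation}\label{a2}
\ddt\|\mu\|^2+c\|\nabla W\|^2+c\int_\Om|F''(\chi)|W^2\le CJ .
\end{equation}
Finally take $\varphi=\A u$ in \eqref{gal}. With $\pi$ as in Lemma \ref{Lpr}, we have $-\dv(\eta\D u)=\frac\eta2\A u-\frac\eta2\nabla\pi-\D u\nabla\eta$. Also $-(\eta\nabla\pi,\A u)=(\pi\nabla\eta,\A u)$. Therefore
\[
\|u\|_{H^2}^2\le C\big(\|\partial_tu\|^2+J+\|\pi\|_q^2\|b\|_{2d}^2\big)\le C\big(\|\partial_tu\|^2+J+N\|\nabla u\|\|u\|_{H^2}\big),
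\]
and so
\begin{equation}\label{a3}
\|u\|_{H^2}^2\le C\big(\|\partial_tu\|^2+J+N^2H\big).
\end{equation}
Add \eqref{a1}, \eqref{a2} and a small multiple of \eqref{a3}. Then \eqref{J} with small $\eps$ yields
\begin{equation}\label{lev1}
H'+cM\le CN^2H .
\end{equation}
The quantities $\|Y\|$ and $m_*\|\nabla W\|$ satisfy $\|Y\|^2\le C(\|\nabla W\|^2+J)$ and $\|\nabla W\|^2\le C(\|Y\|^2+J)$. Hence \eqref{J}, \eqref{a3} and \eqref{sep} also give
\begin{equation}\label{eqv}
J+\HH\le CM,\qquad M\le C\big(\HH+N^2H+H/t\big)\qquad(0<t\le1).
\end{equation}

If $d=2$, then $N^2=H$, and $\int_0^1H\le C$ by \eqref{en}. We apply Gr\"onwall's inequality to $tH$, and also to $H$ if the data are strong. If $d=3$, then \eqref{lev1} reads $H'+cM\le CH^3$, which we integrate up to $T_0=cH_0^{-2}$. From now on, constants may depend on $H_0$ when $d=3$. In both cases we obtain
\begin{gather}
\sup_{t\le T_0}t^\alpha H+\int_0^{T_0}t^\alpha M\ud t\le C,\label{b1}\\
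\sup_{t\le T_0}H+\int_0^{T_0}M\ud t\le CH_0\quad\text{for strong data}.\label{b1s}
\end{gather}

\step{Step 3. Second-order estimates.}
Put $\Lambda=(N^{d-2}M)^{1/2}$. Since $M\ge N^2H=N^{6-d}$, we have $N^2\le\Lambda$ and $\Lambda^2H=N^2M\le\Lambda M$. By \eqref{GN2} with $p=2d$, Lemma \ref{Lfix} and \eqref{GN1},
\begin{gather*}
\|b\|_\infty^2\le CN^{\frac12}\big(1+\|\nabla u\|_{2d}+\|W\|_{2d}\big)\le C\Lambda,\\
\|\nabla u\|_4^4+\|W\|_4^4+\|\nabla^2\chi\|_4^4\le CH^{2-\frac d2}M^{\frac d2}\le C\Lambda M .
\end{gather*}
It follows that the function
\[
R=|\nabla u|^2+W^2+|\nabla^2\chi|^2+b\big(|\nabla^2u|+|\nabla W|\big)+b^2\big(|\nabla u|+|W|+|\nabla^2\chi|\big)
\]
satisfies $\|R\|^2\le C\Lambda M$. Using $\partial_t\chi=w-u\cdot\nabla\chi$ and $D_t\nabla\chi=\nabla w-(\nabla u)^T\nabla\chi$, we find the pointwise bounds
\begin{gather}
b|\nabla\partial_t\chi|+|\partial_t\chi||\nabla u|+|\nabla(u\cdot\nabla u)|+b|u\cdot\nabla u|+|\nabla Z|\le CR,\label{pw1}\\
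|\nabla u||\nabla w|+|D_tZ|\le C\big(b|\nabla\partial_tu|+bR+|\nabla u||Y|\big),\qquad|\nabla^2W|\le C\big(|\nabla^2w|+R\big).\label{pw2}
\end{gather}

Differentiate \eqref{gal} in time, take $\varphi=\partial_tu$, and use $\partial_t\rho=-\dv(\rho u)$:
\begin{align*}
\frac12\ddt\int_\Om\rho|\partial_tu|^2+\int_\Om\eta|\D\partial_tu|^2
={}&-\int_\Om\rho u\cdot\nabla\big(D_tu\cdot\partial_tu\big)-(\rho\,\partial_tu\cdot\nabla u,\partial_tu)\\
&-(\eta'\partial_t\chi\,\D u,\D\partial_tu)+\big(\partial_t(\nabla\chi\otimes\nabla\chi),\nabla\partial_tu\big).
\end{align*}
By \eqref{pw1}, Young's inequality and \eqref{form}, this gives
\begin{equation}\label{a4}
\ddt\int_\Om\rho|\partial_tu|^2+c\|\nabla\partial_tu\|^2\le C\Lambda M ,
\end{equation}
where the term $C\int V|\partial_tu|^2$ has been absorbed by means of \eqref{form}.

Next, $D_tY=\nabla D_tw-(\nabla u)^T\nabla w-D_tZ$ and $Y\cdot\n=0$, so
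\[
\frac12\ddt\|Y\|^2=-(\dv Y,D_tw)-\big(Y,(\nabla u)^T\nabla w+D_tZ\big).
\]
By \eqref{Weq}, $D_tw=m\rho^{-2}\dv Y-m\rho^{-1}F''w+mm'W^2$. By \eqref{sep}, $\|F''(\chi)W\|^2\le CM/t$. With \eqref{pw2} we obtain
\begin{equation}\label{a5}
\ddt\|Y\|^2+c\|\dv Y\|^2\le\eps\|\nabla\partial_tu\|^2+C_\eps\int_\Om V|Y|^2+C(\Lambda+t^{-1})M .
\end{equation}
The function $w$ solves $\Delta w=\dv Y+\dv Z$ with $\partial_\n w=Z\cdot\n$. Thus $\|\nabla^2w\|\le C(\|\dv Y\|+\|Z\|_{H^1})$, and
\[
\|\nabla Y\|^2+\|W\|_{H^2}^2\le C\big(\|\dv Y\|^2+\Lambda M\big).
\]
We add \eqref{a4} and \eqref{a5}, fix $\eps$ small, and apply \eqref{form} to $Y$. The result is
\begin{equation}\label{lev2}
\HH'+c\big(\|\nabla\partial_tu\|^2+\|W\|_{H^2}^2\big)\le C(\Lambda+t^{-1})M .
\end{equation}

Fix $t\le T_0$. By \eqref{eqv} and \eqref{b1}, we have $M\le C(\HH+t^{-\alpha-1})$ on $[t/2,t]$, and
\[
\int_{t/2}^tM\le Ct^{-\alpha},\qquad\int_{t/2}^t\Lambda\le Ct^{\frac12}\Big(\int_{t/2}^tM\Big)^{\frac12}\le C .
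\]
Choose $s\in(t/2,t)$ with $\HH(s)\le Ct^{-\alpha-1}$. Gr\"onwall's inequality on $[s,t]$ gives
\[
M(t)\le Ct^{-\alpha-1},\qquad\Lambda(t)\le Ct^{\frac d2-2}\le Ct^{-1}.
\]
Now multiply \eqref{lev2} by $t^{\alpha+1}$, integrate, and use \eqref{b1}. Since $\|D_tu\|^2\le CM$ and $\|\nabla D_tu\|^2\le C(\|\nabla\partial_tu\|^2+\Lambda M)$, we obtain \eqref{R1} and \eqref{R2}. The first bound in \eqref{R3} follows from $\|b\|_\infty^2\le C\Lambda$.

For the second bound, observe that \eqref{Weq} has the form \eqref{lin} with
\[
z=W,\qquad\kappa=m(\chi),\qquad a=\rho m(\chi)F''(\chi)\ge-C,\qquad f=Z-m'(\chi)W\nabla\chi,\qquad g=0 .
\]
By \eqref{R1} and \eqref{sc}, $[W]_{\infty,2}+[W]_{\infty,6}+[\nabla u]_{\infty,6}\le Ct^{d/4-3/2}$. Also $t^{1/2}\|\nabla\chi\|_\infty\le C$. Lemma \ref{LDG} completes the proof of \eqref{R3}.

When $d=2$, these constants depend on the data only through a bound for the energy, which is nonincreasing. So the same estimates hold on every interval $[t_0,t_0+1]$, with $t-t_0$ in place of $t$. Together with \eqref{ell}, this gives \eqref{unif} uniformly in $n$.

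\step{Step 4. Passage to the limit.}
Let $T$ be arbitrary if $d=2$, and $T=T_0$ if $d=3$. By \eqref{en}, \eqref{ell} and \eqref{AC}, the approximate solutions are bounded in the spaces of Definition \ref{Dw}. In addition, $u_n$ is bounded in $L^\infty(s,T;H^2)\cap W^{1,\infty}(s,T;L^2)$ for each $s>0$. By the Aubin-Lions lemma and Lemma \ref{Ltr}, along a subsequence,
\begin{gather*}
u_n\to u\ \text{ in }L^2(Q_T)\text{ and in }C([s,T];\Vs)\text{ for all }s>0,\qquad\mu_n\rightharpoonup\mu\ \text{ in }L^2(Q_T),\\
\chi_n\to\chi\ \text{ in }C([0,T];L^2)\cap L^2(0,T;H^1),\qquad\rho_n\to\rho\ \text{ in }C([0,T];L^p),\ p<\infty .
\end{gather*}
By \eqref{sep}, $F'(\chi_n)\to F'(\chi)$ in $L^2(Q_T)$. Hence the equations in Definition \ref{Dw}(ii) pass to the limit. The energy inequality and the bounds \eqref{R1}--\eqref{R3} and \eqref{unif} follow by lower semicontinuity. By \eqref{mom}, any weak limit point $u_*$ of $u(t)$ as $t\to0$ satisfies $\mathbb P(\rho_0(u_*-u_0))=0$. Testing with $u_*-u_0$ gives $u_*=u_0$. Thus the limit is a weak solution.

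Finally, $\|\nabla\partial_t\chi_n\|^2\le C(\|\nabla W_n\|^2+J_n)\le CM_n$. So \eqref{b1} and \eqref{b1s} give the assertions about strong solutions.

\step{Step 5. The Lipschitz bound.}
It remains to prove \eqref{R4} for the limit. For a.e.\ $t\le T_0$ we have
\[
(\eta\D u,\nabla\varphi)=(f,\varphi)\quad\text{for all }\varphi\in\Vs,\qquad f=-\rho D_tu-\Delta\chi\nabla\chi\in L^6,
\]
and $\|\nabla\eta\|_\infty\le Ct^{-1/2}$. Put $U=\A^{-1}\mathbb Pf$. Then $\|\nabla U\|\le C\|\nabla u\|$, and $\|U\|_{W^{2,p}}\le C\|f\|_p$ for $p=2,6$. There is a function $P$ of mean zero such that
\[
-\dv(\eta\D u)+\nabla P=-\Delta U,\qquad\|P\|\le C\big(\|\nabla u\|+\|\nabla U\|\big)\le C\|\nabla u\| .
\]
Dividing by $\eta$, we get the Stokes system
\[
-\tfrac12\Delta u+\nabla(P/\eta)=\eta^{-1}(\D u\nabla\eta-\Delta U)-\eta^{-2}P\nabla\eta .
\]
Hence, first for $p=2$ and then for $p=6$,
\[
[\nabla^2u]_p+[\nabla P]_p\le C[f]_p+Ct^{-\frac12}\big([\nabla u]_p+[P]_p\big).
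\]
The case $p=2$ and \eqref{sc} give $[\nabla u]_6+[P]_6\le C([\nabla u]_2+t^{1/2}[f]_2)$. The case $p=6$ and \eqref{sc} then give
\[
\|\nabla u\|_\infty\le C\big([\nabla u]_2+t^{\frac12}[f]_2+t^{\frac12}[f]_6\big).
\]
By \eqref{ell} and \eqref{sc}, $[f]_p\le Ct^{1/2-d/4}(\|D_tu\|_{(t)}+t^{-1/2}\|W\|_{(t)}+t^{-1})$ for $p=2,6$. Consequently
\[
t\|\nabla u\|_\infty^2\le Ct^{1-\frac d2}\big(H+t\|D_tu\|^2+t\|\nabla W\|^2+t^2\|\nabla D_tu\|^2\big).
\]
The right side is integrable by \eqref{R1}, \eqref{R2} and the energy inequality.
\end{proof}

\section{Global strong solutions in three dimensions}
Each potential attains its minimum at exactly two points $\pm s_0$, and $F''(\pm s_0)>0$. For the Landau potential, $s_0=1$. Since $\int_\Om\rho$ is conserved, we consider the excess energy
\[
\mathcal A(t)=E(t)-F(s_0)\int_\Om\rho_0\ge0 .
\]

\begin{Theorem}\label{T5}
Let $d=3$. There are $\eps_0,\sigma>0$, depending only on $\Om,\rho_*,\rho^*,\eta,m,F$, with the following property. If the data are strong and
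\begin{equation}\label{small}
\mathcal A(0)H_0\le\eps_0,
\end{equation}
then there is a strong solution on $[0,\infty)$ with $H\le CH_0$. Moreover, for one of the two values $s_\infty=\pm s_0$,
\[
\|u(t)\|^2+\|\chi(t)-s_\infty\|_{H^1}^2\le C\mathcal A(0)e^{-\sigma t},\qquad t\ge0 .
\]
\end{Theorem}

\begin{Remark}
The smallness condition of \cite[Theorem 5.1]{LY}, with a sufficiently small constant, implies \eqref{small}. Condition \eqref{small} also allows $\|\nabla u_0\|$ and $\|\Delta\chi_0\|$ to be large, and $\eta$ need not be constant.
\end{Remark}

\begin{proof}
We first bound $H$ and then prove the decay.

\step{Step 1. Global bound.}
Consider the approximate solutions with $n$ large, and put $y=H-1$. There are constants $C_1\ge2$, $C_2$ and $C_3$ such that, with $B=C_1H_0$,
\[
H(0)\le B,\qquad\int_0^\infty y\le\frac{C_2\eps_0}B,\qquad\Big(\frac1H\Big)'\ge-C_3(1+y).
\]
The last two bounds come from \eqref{en} and \eqref{lev1}. Let $\tau=1/(4C_3B)$, and assume $4C_2C_3\eps_0\le1$. Then every interval of length $\tau$ contains a time at which $y\le1$. So for each $t$ there is $s\in[t-\tau,t]$, $s\ge0$, with $H(s)\le B$. It follows that
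\[
\frac1{H(t)}\ge\frac1B-C_3\tau-\frac{C_2C_3\eps_0}B\ge\frac1{2B}.
\]
The estimates of Section 4 therefore hold on all time intervals of a fixed length, and the limit is a global strong solution.

\step{Step 2. Decay.}
Let $\langle\chi\rangle$ be the mean of $\chi$. By \eqref{GN2}, \eqref{ell} and $\mathcal A(t)\le\mathcal A(0)$,
\[
\|\chi-\langle\chi\rangle\|_\infty^2\le C\|\nabla\chi\|\|\chi\|_{H^2}\le C\eps_0^{1/2},\qquad\int_\Om\big(F(\chi)-F(s_0)\big)\le C\eps_0 .
\]
For small $\eps_0$, the values of $\chi(t)$ thus lie in a small neighbourhood of $s_\infty=\pm s_0$ on which $c\le F''\le C$. The sign does not depend on $t$, by continuity. Testing $\eqref{sys}_5$ with $\chi-s_\infty$ gives $\|\chi-s_\infty\|_{H^1}\le C\|\mu\|$. Hence
\[
c\big(\|u\|^2+\|\chi-s_\infty\|_{H^1}^2\big)\le\mathcal A\le C\big(\|\nabla u\|^2+\|\mu\|^2\big),
\]
and \eqref{en} yields $\mathcal A'+\sigma\mathcal A\le0$.
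\end{proof}

\section{Uniqueness}
\begin{Theorem}\label{T6}
\begin{enumerate}[(i)]
\item If $d=2$, two weak solutions with the same admissible data coincide. If admissible data with fixed bounds $\rho_*,\rho^*$ converge in $L^1\times L^2\times H^1$, then the solutions converge in $L^1\times H^1\times H^1$ at every $t>0$.
\item If $d=3$, a weak solution and a strong solution on $[0,T]$ with the same data coincide on $[0,T]$.
\end{enumerate}
\end{Theorem}

Both parts rest on the following local statement.

\begin{Proposition}\label{P6}
Let $(\rho,u,\chi)$ be a weak solution and $(\bar\rho,\bar u,\bar\chi)$ a regular solution with the same data. Then they coincide on $[0,T]$ for some $T>0$.
\end{Proposition}

\begin{proof}
Bars denote quantities associated with the regular solution; for instance $\bar D_t=\partial_t+\bar u\cdot\nabla$. In this proof $C$ may depend on both solutions but not on $T\le1$, and $o(1)$ denotes a quantity that tends to zero with $T$. Set
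\begin{gather*}
v=u-\bar u,\qquad\xi=\chi-\bar\chi,\qquad\zeta=h(\chi)-h(\bar\chi),\\
\E^2=\sup_{t\le T}\|v\|^2+\int_0^T\|\nabla v\|^2 .
\end{gather*}
Then $c|\xi|\le|\zeta|\le C|\xi|$. By \eqref{GN1},
\begin{equation}\label{vint}
\|v\|_{L^r(0,T;L^p)}\le C\E\qquad\text{for }\ \frac2r=d\Big(\frac12-\frac1p\Big),\quad2\le p\le6 .
\end{equation}
We also have $\bar N\in L^2(0,T)$. Indeed, $\bar N^2=\bar H$ is integrable if $d=2$, and $\bar N$ is bounded if $d=3$. The proof consists of four steps.

\step{Step 1. The density difference.}
For $0<\tau\le t\le T$, let $X_{t,\tau}$ be the measure-preserving flow of $\bar u$ from time $\tau$ to time $t$. By \eqref{R4},
\[
\int_\tau^t\|\nabla\bar u\|_\infty\le\big(K\ln(t/\tau)\big)^{\frac12}\le K+\tfrac14\ln(t/\tau),\qquad\text{so}\qquad|\nabla X_{t,\tau}|\le C(t/\tau)^{\frac14}.
\]
Given $\psi\in C^1(\overline\Om)$, put $\Psi(\tau)=\psi\circ X_{t,\tau}$. Then $\bar D_t\Psi=0$ and $D_t\Psi=v\cdot\nabla\Psi$. Apply \eqref{tr} to both densities on $[s,t]$, subtract, and let $s\to0$. The term at time $s$ vanishes in the limit, because $\Psi$ is bounded and $\|\rho(s)-\bar\rho(s)\|_1\to0$. After a change of variables we get, for $j=1,2$,
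\begin{equation}\label{Xi}
\big((\rho^j-\bar\rho^j)(t),\psi\big)=\big(\Xi_j(t),\nabla\psi\big),\qquad
\Xi_j(t)=\int_0^t\big(\nabla X_{t,\tau}\,\rho^jv(\tau)\big)\circ X_{t,\tau}^{-1}\ud\tau .
\end{equation}
Here $\|\Xi_j(t)\|_p\le C\int_0^t(t/\tau)^{1/4}\|v(\tau)\|_p\ud\tau$. H\"older's inequality and \eqref{vint} give
\begin{equation}\label{Xi1}
[\Xi_j(t)]_p\le Ct^{1-\frac d4}\E,\qquad2\le p\le6 .
\end{equation}
In particular \eqref{Xi} extends to $\psi\in W^{1,6/5}$. We also claim that
\begin{equation}\label{Xi2}
\big\|t^{-\frac{\alpha+1}2}\,\Xi_j\big\|_{L^4(0,T;L^{2d})}\le C\E .
\end{equation}
For $d=3$ this follows from \eqref{Xi1}. For $d=2$ we have $t^{-1}\|\Xi_j(t)\|_4\le C\int_0^1\lambda^{-1/4}\|v(\lambda t)\|_4\ud\lambda$. By Minkowski's inequality, the $L^4(0,T)$ norm of the right side is at most $C\|v\|_{L^4(Q_T)}\int_0^1\lambda^{-1/2}\ud\lambda$.

\step{Step 2. The phase difference in $L^2$.}
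Put $G_1=F'(\bar\chi)$ and $G_2=\bar W$. By \eqref{AC},
\begin{gather*}
\rho^2D_t\zeta-\Delta\xi+\rho\big(F'(\chi)-F'(\bar\chi)\big)=-\sum_{j=1}^2(\rho^j-\bar\rho^j)G_j-\rho^2v\cdot\nabla h(\bar\chi),\\
\nabla\xi=m(\chi)\nabla\zeta+\big(m(\chi)-m(\bar\chi)\big)\nabla h(\bar\chi).
\end{gather*}
In view of \eqref{Xi}, $z=\zeta$ solves \eqref{lin} with $\kappa=m(\chi)$ and
\begin{equation}\label{fg}
f=\big(m(\bar\chi)-m(\chi)\big)\nabla h(\bar\chi)-\sum_jG_j\Xi_j,\qquad g=-\rho^2v\cdot\nabla h(\bar\chi)-\sum_j\Xi_j\cdot\nabla G_j .
\end{equation}
The coefficient $a$ equals $\rho(F'(\chi)-F'(\bar\chi))/\zeta$ where $\zeta\ne0$, and $0$ elsewhere. It satisfies $a\ge-C$ because $F''\ge-\theta_0$. By \eqref{sep} it is bounded away from $t=0$.

By \eqref{form},
\begin{equation}\label{vb}
\|v\cdot\nabla h(\bar\chi)\|^2\le C\|\bar b\|_{2d}^2\|v\|_q^2\le C\bar N\|v\|\|\nabla v\| .
\end{equation}
So $D_t\zeta=W-\bar W-v\cdot\nabla h(\bar\chi)$ belongs to $L^2(Q_T)$. By \eqref{tr}, $\|\zeta(t)\|\le C\int_0^t\|D_t\zeta\|$, and hence $t^{-1}\|\zeta(t)\|^2\to0$ as $t\to0$.

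Take $\psi=\zeta$ in \eqref{lin}. By \eqref{Xi1} and \eqref{sc}, the terms containing $\Xi_j$ are bounded by
\[
\|\Xi_j\|_{2d}\big(\|\nabla G_j\|\|\zeta\|_q+\|G_j\|_q\|\nabla\zeta\|\big)\le Ct^{\frac32-\frac d4}\E\,\|G_j\|_{(t)}\|\zeta\|_{(t)} .
\]
The first term of $f$ contributes at most $C\|\bar b\zeta\|\|\nabla\zeta\|$, to which we apply \eqref{form}. The first term of $g$ is estimated by \eqref{vb}. With $\Gamma=\sum_j\|G_j\|_{(t)}^2$, Young's inequality gives
\[
\frac12\ddt\|\rho\zeta\|^2+m_*\|\nabla\zeta\|^2\le\eps\|\zeta\|_{(t)}^2+C_\eps\Big(\bar N^2\|\zeta\|^2+t^{3-\frac d2}\Gamma\E^2+t\bar N\|v\|\|\nabla v\|\Big).
\]
Divide by $t$. Differentiating the weight $t^{-1}$ produces the good term $t^{-2}\|\rho\zeta\|^2$. So, for small $\eps$,
\[
\ddt\big(t^{-1}\|\rho\zeta\|^2\big)+ct^{-1}\|\zeta\|_{(t)}^2\le C\bar N^2t^{-1}\|\zeta\|^2+Ct^{2-\frac d2}\Gamma\E^2+C\bar N\|v\|\|\nabla v\| .
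\]
Gr\"onwall's inequality yields
\begin{equation}\label{z2}
\frac{\|\zeta(t)\|^2}t+\int_0^t\|\zeta\|_{(\tau)}^2\frac{\mathrm d\tau}\tau\le C\omega(t)\E^2,\qquad\omega(t)=\int_0^t\tau^{2-\frac d2}\Gamma\ud\tau+\|\bar N\|_{L^2(0,t)} .
\end{equation}
By \eqref{sep} and \eqref{ell}, $\|\nabla G_1\|^2\le C\bar H/t$, so that $\Gamma\le C(\|\nabla\bar W\|^2+\bar H/t)$. If $d=2$, \eqref{R2} shows that $\omega$ is finite and $\omega(t)\to0$ as $t\to0$. If $d=3$, \eqref{R1} gives $\omega(t)\le Ct^{1/2}$. In both cases,
\begin{equation}\label{z2b}
\omega(T)=o(1),\qquad[\zeta]_{\infty,2}\le C\E\quad\text{for all }t\le T .
\end{equation}

\step{Step 3. The phase difference in $L^\infty$.}
The number $\Sigma=\sup_{t\le T}\|\zeta(t)\|_\infty$ is finite, since $|\chi|,|\bar\chi|\le1$. We apply Lemma \ref{LDG} with the functions \eqref{fg}. By \eqref{R3} and \eqref{sep},
\[
[\nabla\bar\chi]_{\infty,\infty}\le Ct^{\frac d4-1}\le Ct^{-\frac12},\qquad[G_j]_{\infty,\infty}\le Ct^{\frac d4-\frac32},\qquad[\nabla G_1]_{\infty,\infty}\le Ct^{\frac d4-2}.
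\]
By \eqref{GN2}, \eqref{R2} and \eqref{R3},
\[
[\nabla G_2]_{4,4}^2\le C[\bar W]_{\infty,\infty}\,t^{-\frac12-\frac d4}\|\bar W\|_{L^2(t/2,t;H^2)}\le Ct^{\frac d4-\frac32}\,t^{\frac d4-\frac52}=Ct^{\frac d2-4}.
\]
By \eqref{vint}, $[v]_{4,12/5}\le[v]_{24/d,12/5}\le Ct^{-d/4}\E$. By \eqref{z2b} and interpolation, $[\zeta]_{\infty,6}\le C\E^{1/3}\Sigma^{2/3}$. Combining these bounds with \eqref{Xi1}, we obtain
\begin{align*}
t^{\frac12}[f]_{\infty,6}&\le C[\zeta]_{\infty,6}+t^{\frac12}\sum_j[G_j]_{\infty,\infty}[\Xi_j]_{\infty,6}\le C\E^{\frac13}\Sigma^{\frac23}+C\E,\\
t[g]_{4,12/5}&\le Ct\Big([\nabla\bar\chi]_{\infty,\infty}[v]_{4,12/5}+[\Xi_1]_{\infty,12/5}[\nabla G_1]_{\infty,\infty}+[\Xi_2]_{\infty,6}[\nabla G_2]_{4,4}\Big)\le C\E .
\end{align*}
Lemma \ref{LDG} gives $\Sigma\le C\E+C\E^{1/3}\Sigma^{2/3}$. Therefore
\begin{equation}\label{zinf}
\sup_{t\le T}\|\xi(t)\|_\infty\le C\E .
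\end{equation}

\step{Step 4. The velocity difference.}
Let $0<s<t\le T$. Since $\bar u\in H^1(s,t;\Vs)$, it may be used as a test function in \eqref{mom}, and $|\bar u|^2$ may be used in \eqref{tr}. This gives
\begin{gather*}
(\rho u,\bar u)\Big|_s^t=\int_s^t\Big[(\rho u,D_t\bar u)+\big(\nabla\chi\otimes\nabla\chi-\eta(\chi)\D u,\nabla\bar u\big)\Big],\\
\frac12\int_\Om\rho|\bar u|^2\Big|_s^t=\int_s^t(\rho\bar u,D_t\bar u).
\end{gather*}
By Theorem \ref{T3}(ii), \eqref{kin} holds on $[s,t]$ up to an error that vanishes as $s\to0$. Subtract the first identity from this inequality and add the second. Then use $D_t\bar u=\bar D_t\bar u+v\cdot\nabla\bar u$, and the momentum equation for $\bar u$ tested with $v$. We find
\begin{align*}
\frac12\int_\Om\rho|v|^2\Big|_s^t+\int_s^t\!\!\int_\Om\eta(\chi)|\D v|^2\le{}&\int_s^t\Big[-\big((\rho-\bar\rho)\bar D_t\bar u,v\big)-(\rho v\cdot\nabla\bar u,v)\\
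&\qquad-\big((\eta(\chi)-\eta(\bar\chi))\D\bar u,\D v\big)\\
&\qquad+\big(\nabla\chi\otimes\nabla\chi-\nabla\bar\chi\otimes\nabla\bar\chi,\nabla v\big)\Big]+r(s),
\end{align*}
where $r(s)\to0$ and $\|v(s)\|\to0$ as $s\to0$. Hence $c\E^2\le I_1+I_2+I_3+I_4$, where $I_i$ is the integral over $(0,T)$ of the absolute value of the $i$-th term in the bracket.

Put $U=t^{(\alpha+1)/2}\bar D_t\bar u$. By \eqref{R1} and \eqref{R2}, $U\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)\subset L^4(0,T;L^q)$. By \eqref{Xi}, \eqref{Xi2} and \eqref{vint},
\begin{align*}
I_1&\le\int_0^Tt^{-\frac{\alpha+1}2}\|\Xi_1\|_{2d}\big(\|\nabla U\|\|v\|_q+\|U\|_q\|\nabla v\|\big)\\
&\le C\E^2\big(\|\nabla U\|_{L^2(Q_T)}+\|U\|_{L^4(0,T;L^q)}\big)=o(1)\E^2 .
\end{align*}
By \eqref{form} and \eqref{zinf},
\[
I_2\le\Big(\eps+C_\eps\int_0^T\bar N^2\Big)\E^2,\qquad I_3\le C\E^2\|\nabla\bar u\|_{L^2(Q_T)}=o(1)\E^2 .
\]
The difference of the capillary stresses is bounded pointwise by $|\nabla\xi|^2+2|\nabla\bar\chi||\nabla\xi|$. By \eqref{GN2} and \eqref{zinf},
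\[
\big\||\nabla\xi|^2\big\|_{L^2(Q_T)}\le C\E\|\xi\|_{L^2(0,T;H^2)}=o(1)\E .
\]
Moreover $|\nabla\bar\chi|\le Ct^{-1/2}$ and $\|\nabla\xi\|\le C\|\zeta\|_{(t)}$. So \eqref{z2} and \eqref{z2b} give
\[
\big\||\nabla\bar\chi||\nabla\xi|\big\|_{L^2(Q_T)}^2\le C\int_0^T\|\zeta\|_{(t)}^2\frac{\mathrm dt}t=o(1)\E^2 .
\]
Thus $I_4=o(1)\E^2$.

Altogether $c\E^2\le(\eps+C_\eps o(1))\E^2$. Choosing first $\eps$ and then $T$ small, we get $\E=0$. Then $\rho=\bar\rho$ by \eqref{Xi}, and $\chi=\bar\chi$ by \eqref{zinf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T6}]
Let $T_1\in[0,T]$ be the largest time such that the two solutions agree on $[0,T_1]$. It exists by continuity in time. Suppose that $T_1<T$.

If $d=2$, both are weak solutions on $[T_1,T]$ with the same admissible data. If $d=3$, their common value at $T_1$ is a strong datum, by weak continuity, \eqref{ell} and Fatou's lemma. Moreover \eqref{en} holds with equality at $t=T_1$, because it does so for the strong solution. Hence both solutions satisfy the energy inequality starting from $T_1$, and they are again weak solutions on $[T_1,T]$.

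In either case, Theorem \ref{T4} provides a regular solution starting at $T_1$. By Proposition \ref{P6}, both solutions agree with it for a short time. This contradicts the choice of $T_1$.

Finally, let $d=2$ and consider a convergent sequence of admissible data. By uniqueness, the solutions are those of Theorem \ref{T4}, so they satisfy \eqref{unif} uniformly. As in Step 4 of the proof of that theorem, every subsequence has a further subsequence that converges to a weak solution with the limiting data. By \eqref{unif}, the convergence holds in $L^1\times H^1\times H^1$ at each $t>0$. The limit is unique, so the whole sequence converges.
\end{proof}

\appendix
\section{The approximate solutions}\label{AA}
\step{A.1 Initial data.}
Choose $\rho_{0n}\in C^\infty(\overline\Om)$ with values in $[\rho_*,\rho^*]$ and converging to $\rho_0$ in $L^1$. Let $u_{0n}$ be the orthogonal projection of $u_0$ onto $\mathbf V_n$. Let $\chi_{0n}=(1-\frac1n)e^{\Delta/n}\chi_0$, where $e^{t\Delta}$ is the Neumann heat semigroup. These data converge in $L^1\times L^2\times H^1$, and their energies converge.

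For strong data, $\|\nabla u_{0n}\|\le\|\nabla u_0\|$ and $\|\Delta\chi_{0n}\|\le\|\Delta\chi_0\|$. Since $|F_c'|^2$ is even and convex, Jensen's inequality gives $\|F_c'(\chi_{0n})\|\le\|F_c'(\chi_0)\|$. Hence $H_n(0)\le CH_0$.

In the Flory-Huggins case, choose $0<\delta_n\le1/n$ with $F'(1-\delta_n)>0$, and replace $F$ outside $[-1+\delta_n,1-\delta_n]$ by a smooth extension. The constants $\pm(1-\delta_n)$ are barriers for the Allen-Cahn equation, so this modification is never seen by the solution. In the Landau case the barriers are $\pm1$.

\step{A.2 Existence.}
We use the semi-Galerkin construction of \cite[Appendix A]{LY}. Given a velocity in $C([0,T];\mathbf V_n)$, one solves the transport equation by characteristics. One then solves the scalar, uniformly parabolic Allen-Cahn equation, and finally the linear system of ordinary differential equations obtained from \eqref{gal} by freezing the advecting velocity. For small $T$ this defines a continuous compact map of a closed ball into itself, and Schauder's theorem gives a fixed point. The identity \eqref{en} extends the solution to $[0,\infty)$. The construction uses only that $F$ is smooth between the barriers. It yields $\rho_n\in C^1(\overline Q_T)$ with $\rho_*\le\rho_n\le\rho^*$, and $\chi_n\in C([0,T];H^1)\cap L^2(0,T;H^2)$ with values between the barriers.

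\step{A.3 Smoothness.}
By \eqref{gal} and \eqref{en}, $u_n\in W^{1,\infty}(0,T;\mathbf V_n)$. Hence $u_n$ and $\rho_n$ are smooth in $x$, and their spatial derivatives are Lipschitz in $t$. The bounded function $h(\chi_n)$ solves a uniformly parabolic equation with bounded coefficients and a conormal boundary condition. It is therefore H\"older continuous on $\overline Q_T$ \cite{LSU}. Since $\partial_\n\chi_{0n}=0$, Schauder theory \cite{LSU} gives $\chi_n\in C^{2+\beta,1+\beta/2}(\overline Q_T)$ for some $\beta>0$. In particular $H_n$ is continuous up to $t=0$.

For $t>0$, \eqref{gal} shows that $u_n$ has one more time derivative than $\rho_n$ and $\chi_n$. The transport equation and the Schauder estimates pass this gain back to $\rho_n$ and $\chi_n$. By induction, the solution is smooth on $\overline\Om\times(0,\infty)$.

\section{Proof of the De Giorgi estimate}\label{AB}
We prove Lemma \ref{LDG}. Rescale space by $\sqrt t$ and time by $t$. The interval becomes $(1/2,1)$, and the bracket norms become ordinary norms. By \eqref{sc}, the embedding $H^1\subset L^6$ holds on the rescaled domain with a constant independent of $t$. Multiplying $z$ by $e^{-a_0\tau/\rho_*^2}$, we may assume $a\ge0$. By homogeneity, we may also assume
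\[
\|z\|_{L^\infty L^2}+\|f\|_{L^\infty L^6}+\|g\|_{L^4L^{12/5}}\le1 .
\]
For $L\ge1$ and $j\ge0$, put $k_j=L(1-2^{-j})$, $t_j=1-2^{-j-1}$, $z_j=(z-k_j)_+$, $B_j(\tau)=\{z(\tau)>k_j\}$, and
\[
U_j=\sup_{t_j\le\tau\le1}\|z_j\|^2+\int_{t_j}^1\|\nabla z_j\|^2 .
\]
Interpolating between $L^2$ and $L^6$, we have
\begin{equation}\label{emb}
\|z_j\|_{L^r(t_j,1;L^p)}^2\le CU_j\qquad\text{for }\ \frac2r+\frac3p=\frac32,\quad2\le p\le6 .
\end{equation}
Take $\psi=z_j$ in \eqref{lin}. By \eqref{tr}, $(\rho^2D_tz,z_j)=\frac12\frac{\mathrm d}{\mathrm d\tau}\|\rho z_j\|^2$, so $u$ drops out. Using a time cutoff between $t_{j-1}$ and $t_j$, we get, for $j\ge1$,
\begin{equation}\label{cac}
U_j\le C2^j\int_{t_{j-1}}^1\|z_j\|^2+C\int_{t_{j-1}}^1|B_j|^{\frac23}+C\|z_j\|_{L^{4/3}(t_{j-1},1;L^{12/7})}.
\end{equation}
Since $|B_1|\le4$ and $\|z_1\|_{12/7}\le\|z\||B_1|^{1/12}$, we have $U_1\le C_1$ with $C_1$ independent of $L$.

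Let $j\ge2$. On $B_j$ we have $1\le2^jL^{-1}z_{j-1}$. So the three integral expressions in \eqref{cac} are bounded, respectively, by
\[
\Big(\frac{2^j}L\Big)^{\frac43}\|z_{j-1}\|_{L^{10/3}L^{10/3}}^{10/3},\qquad
\Big(\frac{2^j}L\Big)^{\frac83}\|z_{j-1}\|_{L^{8/3}L^4}^{8/3},\qquad
\Big(\frac{2^j}L\Big)^{\frac76}\|z_{j-1}\|_{L^{26/9}L^{26/7}}^{13/6},
\]
with norms taken over $(t_{j-1},1)$. All three pairs of exponents satisfy the relation in \eqref{emb}. Hence
\[
U_j\le C8^jL^{-1}\big(U_{j-1}^{5/3}+U_{j-1}^{4/3}+U_{j-1}^{13/12}\big).
\]
If $L$ is a sufficiently large constant, induction gives $U_j\le C_18^{-12(j-1)}$. Thus $z(1)\le L$. The same argument applies to $-z$, and the lemma follows.\hfill$\Box$

\begin{thebibliography}{99}
\bibitem{B} T. Blesgen, A generalization of the Navier-Stokes equations to two-phase flows, J. Phys. D 32 (1999), 1119--1123.
\bibitem{CSV} T. Crin-Barat, S. \v Skondri\'c, A. Violini, Relative energy method for weak-strong uniqueness of the inhomogeneous Navier-Stokes equations, arXiv:2404.12858.
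\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989), 511--547.
\bibitem{GGGP} C. G. Gal, A. Giorgini, M. Grasselli, A. Poiatti, Global well-posedness and convergence to equilibrium for the Abels-Garcke-Gr\"un model with nonlocal free energy, J. Math. Pures Appl. 178 (2023), 46--109.
\bibitem{GGW} A. Giorgini, M. Grasselli, H. Wu, On the mass-conserving Allen-Cahn approximation for incompressible binary fluids, J. Funct. Anal. 283 (2022), 109631.
\bibitem{GT} A. Giorgini, R. Temam, Weak and strong solutions to the nonhomogeneous incompressible Navier-Stokes-Cahn-Hilliard system, J. Math. Pures Appl. 144 (2020), 194--249.
\bibitem{GHP} M. Grasselli, C. Hurm, A. Poiatti, work on the conserved Navier-Stokes-Allen-Cahn system, as described in \cite[Section 1]{LY}.
\bibitem{HSWZ} T. Hao, F. Shao, D. Wei, Z. Zhang, Global well-posedness of inhomogeneous Navier-Stokes equations with bounded density, arXiv:2406.19907.
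\bibitem{H} D. Hoff, Global solutions of the Navier-Stokes equations for multidimensional compressible flow with discontinuous initial data, J. Differential Equations 120 (1995), 215--254.
\bibitem{JWX} L. Jiang, J. Wu, F. Xu, On the uniqueness of strong solution to the nonhomogeneous incompressible Navier-Stokes-Cahn-Hilliard system, preprint.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, Linear and Quasi-linear Equations of Parabolic Type, Amer. Math. Soc., 1968.
\bibitem{LH} Y. Li, M. Huang, Strong solutions for an incompressible Navier-Stokes/Allen-Cahn system with different densities, Z. Angew. Math. Phys. 69 (2018), 68.
\bibitem{LY} Y. Li, W. Ye, Well-posedness of the nonhomogeneous incompressible Navier-Stokes/Allen-Cahn system, arXiv:2503.03279.
\bibitem{L} P.-L. Lions, Mathematical Topics in Fluid Mechanics, Vol. 1: Incompressible Models, Oxford Univ. Press, 1996.
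\bibitem{PZZ} M. Paicu, P. Zhang, Z. Zhang, Global unique solvability of inhomogeneous Navier-Stokes equations with bounded density, Comm. Partial Differential Equations 38 (2013), 1208--1234.
\bibitem{S} S. \v Skondri\'c, Inhomogeneous 2D Navier-Stokes equations: existence, uniqueness, stability, continuity in time and energy conservation of weak solutions, arXiv:2504.16638.
\bibitem{W} H. Wang, Global existence and uniqueness of Lions' weak solutions for the 2D inhomogeneous Navier-Stokes equations in bounded domains, arXiv:2610.41637.
\end{thebibliography}

\end{document}
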